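# Sharp decay rates for periodic entropy solutions of scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every continuous flux on the $d$-dimensional torus, we determine, up to dimensional constants, the worst-case time in which an entropy solution halves its $L^1$ distance to its mean. We also make the convergence theorems of Debussche–Vovelle, Dafermos and Panov quantitative. For $C^2$ fluxes with non-degeneracy exponent $\theta$, we improve the Gess–Souganidis rate $t^{-\theta/(2+\theta)}$ in $L^1$ to the optimal rate $t^{-\theta/(2-\theta)}$ in $L^\infty$. For fluxes of finite type we find the exact worst-case rate in every $L^p$. It depends on Diophantine properties of the mean.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $A\in C(\mathbb R;\mathbb R^d)$. We study
$$\partial_tu+\operatorname{div}A(u)=0,\qquad u(0)=u_0\in L^\infty(\mathbb T^d),\qquad \bar u:=\int_{\mathbb T^d}u_0 .$$

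We use the following standard facts (see [Kr], and [P1] and its references for continuous fluxes). There is a unique entropy solution $u\in C([0,\infty);L^1)$. It conserves the mean, and $\int(u-v)^+dx$ is nonincreasing in time for any two solutions. In particular, $\int(u-\xi)^+dx$, $\|u-\bar u\|_1$ and $\|u-\bar u\|_\infty$ are nonincreasing, and $u$ stays in any interval containing the values of $u_0$.

Intervals $I,J$ are always compact and of positive length.

### Known results

Decay to the mean goes back to Lax [La] for $d=1$, Engquist–E [EE] for $d=2$, and Chen–Frid [CF] in general. See also Chen–Perthame [CP].

Debussche and Vovelle [DV] proved that $u(t)\to\bar u$ in $L^p$, $p<\infty$, for $C^1$ fluxes that are non-degenerate near $\bar u$. Dafermos [Da] and Panov [P1, P2] found the optimal hypothesis. In Panov's form [P2], for continuous $A$, all solutions with mean $\bar u$ converge to $\bar u$ if and only if
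$$\text{for no }k\in\mathbb Z^d\setminus\{0\}\text{ is }k\cdot A\text{ affine on a neighbourhood of }\bar u.\tag{1}$$
The hypothesis of [DV] implies (1), as one sees by testing it with $v=\sqrt2\cos 2\pi k\cdot x$. These results in general dimension give no rate.

In one dimension, rates are known for convex fluxes [La, BGJ]. In general dimension, the best rate I know of is due to Gess and Souganidis [GS]. They assume $A\in C^2$ and the condition of Lions–Perthame–Tadmor [LPT]: for some $\theta\in(0,1]$,
$$|\{\xi:\ |\eta\cdot A'(\xi)-c|\le\delta\}|\le C_0\delta^\theta\qquad(|\eta|=1,\ c\in\mathbb R,\ \delta>0).\tag{2}$$
They prove $\|u(t)-\bar u\|_1\le Ct^{-\theta/(2+\theta)}$ and leave the optimal rate open. Silvestre [Si] observed that, under (2), his De Giorgi estimate upgrades convergence to $L^\infty$.

### New results

For an interval $J$ and $\eta\in\mathbb R^d$, define
$$N_J(\eta)=\min_{c\in\mathbb R}\ \operatorname*{osc}_{\xi\in J}\big(\eta\cdot A(\xi)-c\xi\big),\qquad 
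\Lambda(J)=\inf_{k\in\mathbb Z^d\setminus\{0\}}N_J(k),\qquad 
\tau(J)=\frac{|J|}{\Lambda(J)}\in(0,\infty].$$
The function $N_J$ is a seminorm. For $d=1$, $N_J(1)$ is the measure of nonlinearity in Marconi's length estimate [Ma]. Put
$$\tau_I(r)=\sup\{\tau(J):J\subset I,\ |J|\ge r\},\qquad \sup\emptyset=0 .$$

Consider all solutions with values in $I$, and define two times, with $\inf\emptyset=\infty$.

- $H_I(r)$ is the infimum of the $t\ge0$ such that $\|u(t)-\bar u\|_1\le\frac12\|u_0-\bar u\|_1$ whenever $\|u_0-\bar u\|_1\ge r$.
- $T_I(r)$ is the infimum of the $t\ge0$ such that $\|u(t)-\bar u\|_1\le r$ for all these solutions.

**Theorem 1 (half-life).** For every continuous $A$, every $I$ and $0<r\le|I|/2$,
$$\tfrac1{30}\,\tau_I(2r)\le H_I(r)\le C_d\,\tau_I(r/4),$$
and
$$\tfrac1{30}\,\tau_I(4r)\le T_I(r)\le C_d\sum_{j\ge0}\tau_I(2^{j-2}r).$$
The constant $C_d$ depends only on $d$.

The next estimate uses the flux only near the mean. Write
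$$J_r=[\bar u-r,\bar u+r],\qquad \omega(\varepsilon)=\sup_{|y|\le\varepsilon}\|u_0(\cdot+y)-u_0\|_1 .$$
For fixed $\bar u$ and $R>0$, the worst-case error is
$$D_p(t)=\sup\Big\{\|u(t)-\bar u\|_p:\ \int u_0=\bar u,\ \|u_0-\bar u\|_\infty\le R\Big\}.$$

**Theorem 2.** Let $A$ be continuous, $\|u_0-\bar u\|_\infty\le R$, $0<r\le R$ and $1\le L\le\infty$. Put $\Lambda_L=\inf\{N_{J_r}(k):k\in\mathbb Z^d,\ 0<|k|\le L\}$. Then
$$\|u(t)-\bar u\|_1\le 2r+C_dR\Big(\frac{R}{t\Lambda_L}\Big)^{1/4}+C_d\sqrt{R\,\omega(1/L)} .\tag{3}$$
Moreover, $D_1(t)\to0$ if and only if there is no *real* $\eta\ne0$ for which $\eta\cdot A$ is affine near $\bar u$.

Under (1), $\Lambda_L>0$ for all $r$ and all finite $L$. Letting $t\to\infty$, then $L\to\infty$ and $r\to0$ in (3) recovers the convergence theorems of [DV, Da, P2].

**Theorem 3 ($L^\infty$ bound).** Let $A$ be continuous. Let $u_0$ take values in $I$, with $\|u_0-\bar u\|_\infty\le R$. Let $0<h\le R$, $\kappa\ge0$ and $\Theta>0$. Suppose that
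$$\tau(J)\le\Theta\,(h/|J|)^\kappa\qquad\text{for all }J\subset I\cap J_h .$$
Then $\|u(t)-\bar u\|_\infty\le h$ for all $t\ge C_{d,\kappa}(R/h)^5\Theta$.

For $\gamma>0$, write $C^{1+\gamma}$ for $C^{n,\alpha}$, where $n+\alpha=1+\gamma$ and $0<\alpha\le1$.

**Theorem 4 (optimal rate under (2)).** Let $A\in C^{1+\gamma}(I)$ satisfy (2) on $I$. Then all solutions with values in $I$ satisfy
$$\|u(t)-\bar u\|_\infty\le Ct^{-1/\kappa},\qquad \kappa=\max\Big\{\frac1\theta,\ \frac{1+\gamma}{\gamma\theta}-1\Big\},$$
with $C$ independent of $u_0$. Thus the rate is $t^{-\theta/(2-\theta)}$ for $C^2$ fluxes and $t^{-\theta}$ for smooth fluxes. For every $\theta\in(0,1]$, the exponent $\theta/(2-\theta)$ cannot be improved in the class of $C^2$ fluxes, even in $L^1$ and for $d=1$.

The unbounded data allowed in [GS] are treated at the end of Section 6.

**Theorem 5 (exact rate).** Let $A$ be continuous, and of class $C^{m+1}$ near $\bar u$. Suppose that $A''(\bar u),\dots,A^{(m+1)}(\bar u)$ span $\mathbb R^d$. Define
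$$\lambda(r)=\min_{k\in\mathbb Z^d\setminus\{0\}}\sum_{j=1}^m|k\cdot A^{(j+1)}(\bar u)|\,r^j ,$$
and let $\varrho(t)$ be the solution of $t\,\lambda(\varrho)=1$. For every $R>0$ there are $c,C>0$ such that, for all large $t$ and all $1\le p\le\infty$,
$$c\,\varrho(t)\le D_p(t)\le C\varrho(t).$$

**Corollary 6.** The following hold for large $t$ and $1\le p\le\infty$.

(a) In Theorem 5, one always has $c\,t^{-2/(d+1)}\le D_p(t)\le Ct^{-1/m}$.

(b) Suppose that $A$ is real analytic and that no $\eta\cdot A$ with $\eta\neq0$ is affine. Then for almost every $\bar u$,
$$c\,t^{-2/(d+1)}\le D_p(t)\le C\,t^{-2/(d+1)}(\log t)^{C}.$$

(c) For the Burgers equation $\partial_tu+\sum_{j=1}^du^j\partial_{x_j}u=0$, part (b) applies, while $D_p(t)\asymp t^{-1/d}$ for every rational $\bar u$. If $d=2$ and $\bar u$ is badly approximable, then $D_p(t)\asymp t^{-2/3}$.

For the Burgers equation, $\theta=1/d$ on bounded intervals, so the exponent of [GS] is $1/(2d+1)$.

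All lower bounds in this paper concern the worst case over initial data, and the datum may depend on $t$. We do not treat the $x$-dependent fluxes on manifolds that are also discussed in [DV].

**Method.** The main tool is Proposition 8, a translation estimate for level sets whose constant does not depend on the flux. Testing the equation on thin ranges of values is an idea from Panov's H-measure method [P1, P2]. The heat-semigroup argument in Lemma 7 is in the spirit of Ledoux [Le]. De Giorgi iteration was introduced for conservation laws by Silvestre [Si].

In Sections 2–4, $C$ denotes constants depending only on $d$.

## 2. A translation estimate

Let $X=\mathbb R\times\mathbb T^d$. In this section $\nabla$ and $\operatorname{div}$ act on all $d+1$ variables.

**Lemma 7.** Let $v_1,\dots,v_l\in\mathbb R^{d+1}$, with $l\le d+1$, and put $\partial_i=v_i\cdot\nabla$. Let $f:X\to[0,1]$ be measurable, $e_{ij}\in L^2(X)$, and $\nu_i$ finite signed measures, all compactly supported. Suppose that
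$$\partial_if+\sum_j\partial_je_{ij}=\nu_i\qquad(1\le i\le l).$$
If $z=\sum c_iv_i$ with $|c_i|\le s$, then
$$\|f(\cdot+z)-f\|_2^2\le C\Big(\sum_{i,j}\|e_{ij}\|_2^2+s\sum_i\|\nu_i\|\Big).$$

*Proof.* By mollification we may assume that $f$, $e_{ij}$ and $\nu_i$ are smooth. Let $\gamma_i$ be independent standard Gaussian variables, and set
$$P_\sigma f=\mathbb E\, f\Big(\cdot+\sqrt{2\sigma}\sum\gamma_iv_i\Big),\qquad g=\int_0^{s^2}P_\sigma f\,d\sigma .$$
Gaussian integration by parts gives $|\partial_iP_\sigma f|\le\sigma^{-1/2}$. Hence $|\partial_ig|\le2s$.

The Fourier multiplier of $P_\sigma$ is $e^{-\sigma Q}$, where $Q(\zeta)=\sum(v_i\cdot\zeta)^2$. Thus $Q\hat g=(1-e^{-s^2Q})\hat f$. Put $\Phi=\int(1-e^{-s^2Q})|\hat f|^2$. By Plancherel's theorem,
$$\sum_i\int\partial_if\,\partial_ig=\Phi,\qquad \sum_{i,j}\|\partial_i\partial_jg\|_2^2=\int(1-e^{-s^2Q})^2|\hat f|^2\le\Phi .$$
Multiply the $i$-th equation by $\partial_ig$, integrate, and sum over $i$. This gives
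$$\Phi\le2s\sum\|\nu_i\|+\Big(\sum\|e_{ij}\|_2^2\Big)^{1/2}\Phi^{1/2},$$
so $\Phi\le4s\sum\|\nu_i\|+\sum\|e_{ij}\|_2^2$. Finally,
$$|e^{iz\cdot\zeta}-1|^2\le\min(4,\,ls^2Q)\le C(1-e^{-s^2Q}),$$
and therefore $\|f(\cdot+z)-f\|_2^2\le C\Phi$. ∎

Put $F(\xi)=(\xi,A(\xi))\in\mathbb R^{d+1}$, and define the compact symmetric convex sets
$$K_J=\operatorname{conv}\big(F(J)-F(J)\big),\qquad B_J=\{y\in\mathbb R^d:(0,y)\in K_J\}.$$
The support function of $K_J$ at $(-c,\eta)$ is $\operatorname{osc}_J(\eta\cdot A-c\xi)$. So $y\in B_J$ if and only if $\eta\cdot y\le N_J(\eta)$ for all $\eta$. Since $N_J$ is a seminorm, it is the support function of $B_J$.

**Proposition 8.** Let $J=[a,b]$ and $T,s>0$. Put
$$E=\int(u_0-a)^+dx,\qquad V=\int_0^T|\{u(t)>a\}|\,dt .$$
For every $y\in sB_J$,
$$W:=\big|\{(t,x)\in(0,T)\times\mathbb T^d:\ u(t,x)\ge b,\ u(t,x+y)\le a\}\big|\le C\sqrt{sEV}.$$

*Proof.* We may assume $V>0$, and hence $E>0$. Let $w=u$ on $(0,T)\times\mathbb T^d$ and $w=a$ elsewhere in $X$. For $\xi\in J$, put
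$$G_\xi=F(\max(w,\xi))-F(\xi).$$
This field has compact support. The entropy inequality for $(u-\xi)^+$ on $[0,T]$ shows that the distribution
$$(u_0-\xi)^+\delta_{t=0}-\operatorname{div}G_\xi$$
is nonnegative on $X$. It is therefore a measure. Testing with $1$ shows that its mass is $\int(u_0-\xi)^+\le E$. Hence
$$\|\operatorname{div}G_\xi\|\le2E\qquad(\xi\in J).\tag{4}$$

*Step 1: one subinterval.* Let $J'=[\alpha,\beta]\subset J$, and put $S=\{w\ge\beta\}$ and $U=\{\alpha<w<\beta\}$. We claim that for every $s'>0$ and $z\in s'K_{J'}$,
$$|\{Z\in S:\ Z+z\notin S\}|\le C(|U|+s'E).\tag{5}$$

Choose $v_1,\dots,v_l$ in the compact set $F(J')-F(J')$ so that they form a basis of its span with maximal $l$-dimensional volume. By Cramer's rule, every element of $K_{J'}$ has coordinates in $[-1,1]$ in this basis.

Write $v_i=F(\xi)-F(\zeta)$ with $\xi,\zeta\in J'$. Then
$$G_\zeta-G_\xi=v_i+F(\max(w,\zeta))-F(\max(w,\xi)).$$
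This field equals $v_i$ on $S$ and vanishes on $\{w\le\alpha\}$. On $U$ its coordinates lie in $[-2,2]$. Thus
$$G_\zeta-G_\xi=v_i\mathbf 1_S+\sum_je_{ij}v_j,\qquad|e_{ij}|\le2\cdot\mathbf 1_U .$$
Take the divergence, use (4), and apply Lemma 7 with $f=\mathbf 1_S$. This proves (5).

*Step 2: splitting the translation.* Fix an integer $n\ge1$. Put $\xi_0=a$. As long as $\xi_{i-1}<b$, let $\xi_i$ be the largest number in $(\xi_{i-1},b]$ such that
$$|\{\xi_{i-1}<w<\xi_i\}|\le V/n .$$
If $\xi_i<b$, then $|\{\xi_{i-1}<w\le\xi_i\}|\ge V/n$. So we reach $b$ in at most $n$ steps.

Let $K_i=K_{[\xi_{i-1},\xi_i]}$ and $S_i=\{w\ge\xi_i\}$. By telescoping,
$$K_J\subset\sum_iK_i\subset n\operatorname{conv}\bigcup_iK_i .$$
Apply Carathéodory's theorem in $\mathbb R^{d+1}$ and merge terms from the same $K_i$. We obtain
$$(0,y)=z_1+\dots+z_q,\qquad q\le d+2,\qquad z_j\in nsK_{i_j},\qquad i_1>\dots>i_q .$$
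The essential point is that $q$ is bounded independently of $n$.

*Step 3: chaining.* Suppose that $w(Z)\ge b$ and $w(Z+(0,y))\le a$. Put $Z_j=Z+z_1+\dots+z_j$. Then $Z_0\in S_{i_1}$ and $Z_q\notin S_{i_q}$.

Let $j\ge1$ be the first index with $Z_j\notin S_{i_j}$. Since $S_{i_1}\subset\dots\subset S_{i_q}$, we have $Z_{j-1}\in S_{i_j}$. By (5) and translation invariance,
$$W\le\sum_{j=1}^q|\{Z\in S_{i_j}:\ Z+z_j\notin S_{i_j}\}|\le C\Big(\frac Vn+nsE\Big).$$
If $V>sE$, take $n=\lceil\sqrt{V/(sE)}\rceil$. Otherwise $W\le V\le\sqrt{sEV}$. ∎

## 3. Two inequalities on the torus

We use Mahler's transference theorem [Ca, Ch. VIII] in the following form.

> **(M)** If $B\subset\mathbb R^d$ is a symmetric convex body whose support function is at least $1$ on $\mathbb Z^d\setminus\{0\}$, then $C_dB$ contains $d$ linearly independent integer vectors.

Every line through the origin has nonzero integer vectors arbitrarily close to it, by Minkowski's theorem. Therefore
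$$\Lambda(J)>0\iff N_J\text{ is a norm}\iff\text{no }\eta\cdot A\text{ with }\eta\ne0\text{ is affine on }J.\tag{6}$$
In that case $B_J$ is a convex body. Write $\langle f\rangle=\frac1T\int_0^Tf(t)\,dt$.

**Proposition 9.** (i) For $J=[a,b]$ and $E=\int(u_0-a)^+$, with $\tau(J)<\infty$,
$$\big\langle|\{u\ge b\}|\,|\{u\le a\}|\big\rangle\le C\Big(\frac{E}{|J|}\,\frac{\tau(J)}T\Big)^{1/2}.$$

(ii) Let $h>0$, $0<Y\le\frac12$ and $\int(u_0-\xi)^+\le Yh$. Then, with $J=[\xi+h,\xi+2h]$,
$$\big\langle|\{u\ge\xi+2h\}|\big\rangle\le C\Big(\frac{\tau(J)}T\Big)^{1/2}Y^{1+\frac1{2d}}.$$

*Proof.* Let $J=[a,b]$ and $E=\int(u_0-a)^+$. We may assume $\Lambda=\Lambda(J)>0$. By (M), there are linearly independent integer vectors $\ell_1,\dots,\ell_d\in C\Lambda^{-1}B_J$.

The map $\vartheta\mapsto y=\sum\vartheta_i\ell_i$ induces a surjective endomorphism of $\mathbb T^d$, which preserves Lebesgue measure. Take $\vartheta$ uniformly distributed in $[0,\varepsilon]^d$, where $0<\varepsilon\le1$. Then $y\in C\varepsilon\Lambda^{-1}B_J$, and the law of $y$ on $\mathbb T^d$ has density at most $\varepsilon^{-d}$. So, for every $(t,x)$,
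$$\mathbb P\big(u(t,x+y)\le a\big)\ge1-\varepsilon^{-d}|\{u(t)>a\}| .$$
Averaging Proposition 8 over $\vartheta$ gives
$$\Big\langle|\{u\ge b\}|\,\big(1-\varepsilon^{-d}|\{u>a\}|\big)\Big\rangle\le C\Big(\frac{\varepsilon E}{T\Lambda}\,\big\langle|\{u>a\}|\big\rangle\Big)^{1/2}.$$
For (i), take $\varepsilon=1$. In (ii), we have $E\le Yh$, and Chebyshev's inequality gives $|\{u(t)>\xi+h\}|\le Y$ for all $t$. Take $\varepsilon=(2Y)^{1/d}$. ∎

All our lower bounds come from the following lemma.

**Lemma 10.** Let $J$ have midpoint $\bar u$, and let $0\le t<\tau(J)/30$. There is a datum $u_0$ with values in $J$ and mean $\bar u$ such that
$$\|u_0-\bar u\|_1=|J|/2,\qquad\|u(t)-\bar u\|_1>|J|/4 .$$

*Proof.* Choose $k\in\mathbb Z^d\setminus\{0\}$ and $c\in\mathbb R$ so that $g(\xi)=k\cdot A(\xi)-c\xi$ satisfies $t\operatorname{osc}_Jg\le|J|/30$. Put
$$u_0=\bar u+\tfrac{|J|}2\operatorname{sgn}\sin(2\pi k\cdot x),\qquad \psi(s)=\int(u(s,x)-\bar u)\sin2\pi(k\cdot x-cs)\,dx .$$
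Then $\psi(0)=|J|/\pi$. The weak form of the equation gives
$$\psi'(s)=2\pi\int g(u)\cos2\pi(k\cdot x-cs)\,dx .$$
Subtracting from $g$ the midpoint of its range on $J$, we find $|\psi'|\le2\operatorname{osc}_Jg$. Hence
$$\|u(t)-\bar u\|_1\ge\psi(t)\ge\big(\tfrac1\pi-\tfrac1{15}\big)|J|>|J|/4 .\qquad∎$$

## 4. Proofs of Theorems 1 and 2

In proving upper bounds we normalize $\bar u=0$ by translating the variable $\xi$. Estimates for $u^+$ also apply to $u^-$, because $-u$ is an entropy solution with flux $-A(-\xi)$.

**Proof of Theorem 1.** Both lower bounds follow from Lemma 10.

For the upper bound on $H_I(r)$, assume $\tau_I(r/4)<\infty$. Let $\rho=\|u_0\|_1\ge r$, so that $\int u_0^\pm=\rho/2$. Put $T=M\tau_I(r/4)$, with $M\ge1$ to be chosen.

*Large values.* For $h\ge\rho$ we have
$$\big\langle|\{u\ge2h\}|\big\rangle\le CM^{-1/2}(\rho/h)^{1+\frac1{2d}} .$$
Indeed, if $2h\notin I$, the left side is zero. Otherwise $[h,2h]\subset I$, and we use Proposition 9(ii) with $\xi=0$ and $Y=\rho/(2h)$. Integrating over $h\ge\rho$, and doing the same for $-u$, gives
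$$\Big\langle\int(|u|-2\rho)^+dx\Big\rangle\le CM^{-1/2}\rho .$$

*Values near the mean.* Let $J=[-\rho/8,\rho/8]$ and
$$\mu(t)=\min\big(|\{u(t)\ge\rho/8\}|,\ |\{u(t)\le-\rho/8\}|\big).$$
If $J\not\subset I$, then $\mu=0$. Otherwise Proposition 9(i), with $E\le\rho$, gives $\langle\mu^2\rangle\le CM^{-1/2}$. In both cases $\langle\mu\rangle\le CM^{-1/4}$.

*Conclusion.* Since $\int u^+=\int u^-=\frac12\|u\|_1$ at every time,
$$\tfrac12\|u(t)\|_1\le\frac\rho8+2\rho\,\mu(t)+\int(|u(t)|-2\rho)^+dx .$$
Average over $(0,T)$ and use the monotonicity of $\|u(t)\|_1$. We get
$$\|u(T)\|_1\le\rho/4+CM^{-1/4}\rho\le\rho/2$$
for $M=M(d)$ large. This proves the bound on $H_I(r)$.

Consequently, if $\|u(s)\|_1\le2^{j+1}r$, the norm is at most $2^jr$ after a further time $M\tau_I(2^{j-2}r)$. Since $\|u_0\|_1\le|I|/2$, summing over $j$ gives the bound on $T_I(r)$. ∎

**Proof of Theorem 2.** Assume $\Lambda_L>0$, and call the final time $T$. Consider
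$$B=\Lambda_L^{-1}B_{J_r}+\{y:|y|\le1/L\}.$$
Its support function is $N_{J_r}(\eta)/\Lambda_L+|\eta|/L$, which is at least $1$ on $\mathbb Z^d\setminus\{0\}$. It is a convex body, by (6) when $L=\infty$.

The parallelepiped spanned by $d$ independent integer vectors projects onto $\mathbb T^d$. So, by (M), every $y\in\mathbb T^d$ has a representative $y'+y''$ with
$$y'\in C\Lambda_L^{-1}B_{J_r},\qquad|y''|\le C/L .$$

Let $f_\pm=(\pm u-r)^+$, so that $0\le f_\pm\le R$. By $L^1$ contraction,
$$\|f_-(t,\cdot+y'')-f_-(t)\|_1\le\omega(C/L)\le C\omega(1/L).$$
Apply Proposition 8 to $y'$, with $E\le2R$ and $V\le T$. Together these give
$$\Big\langle\int f_+(t,x)f_-(t,x+y)\,dx\Big\rangle\le CR^2\Big(\frac R{T\Lambda_L}\Big)^{1/2}+CR\,\omega(1/L).$$
After integration over $y\in\mathbb T^d$, the left side becomes $\langle\int f_+\int f_-\rangle$. For $t\le T$ we have $\int f_\pm(t)\ge(\frac12\|u(T)\|_1-r)^+$. This proves (3).

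If no $\eta\cdot A$ with $\eta\neq0$ is affine near $\bar u$, then $\Lambda(J_r)>0$ for all $r$, by (6). So (3) with $L=\infty$ gives $D_1(t)\to0$. Otherwise $\tau(J_r)=\infty$ for some $r\le R$, and Lemma 10 gives $D_1(t)\ge r/2$ for all $t$. ∎

## 5. Proof of Theorem 3

Let $\bar u=0$. Constants now depend on $d$ and $\kappa$.

Put $r=h/16$. If $J_r\subset I$, then $\Lambda(J_r)\ge h/(C\Theta)$, and (3) with $L=\infty$ gives
$$\|u(t_0)\|_1\le h/4\qquad\text{for }t_0=C(R/h)^5\Theta .$$
If $J_r\not\subset I$, then $u\le r$ or $u\ge-r$. Hence $\|u\|_1\le2r$, and the same bound holds. In both cases $\int u(t_0)^+\le h/8$.

With $T>0$ to be chosen and $\beta=2^{(\kappa+3)/2}$, set
$$\xi_n=(1-2^{-n})h,\qquad h_n=2^{-n-2}h,\qquad t_{n+1}=t_n+2^{-n}T,\qquad Y_n=\tfrac12\beta^{-2dn}.$$
Note that $\xi_{n+1}=\xi_n+2h_n$. We prove by induction that
$$E_n:=\int(u(t_n)-\xi_n)^+\le Y_nh_n .$$

This holds for $n=0$. Assume it for $n$. If $\xi_{n+1}\notin I$, then $E_{n+1}=0$. Otherwise $[\xi_n+h_n,\xi_{n+1}]\subset I\cap J_h$. Monotonicity in time and Proposition 9(ii), applied on $[t_n,t_{n+1}]$, give
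$$E_{n+1}\le\frac{R}{2^{-n}T}\int_{t_n}^{t_{n+1}}|\{u\ge\xi_{n+1}\}|\,dt\le CR\Big(\frac{2^{(\kappa+1)n}\Theta}T\Big)^{1/2}Y_n^{1+\frac1{2d}} .$$
Since $\beta^nY_n^{1/(2d)}\le1$, it follows that
$$\frac{E_{n+1}}{h_{n+1}}\le C\,\frac Rh\Big(\frac\Theta T\Big)^{1/2}Y_n .$$
The right side is at most $Y_{n+1}$ if $T=C'(R/h)^2\Theta$ with $C'=C'(d,\kappa)$ large. This completes the induction.

Letting $n\to\infty$ gives $u(t_0+2T)\le h$. The same argument applies to $-u$. ∎

## 6. Proof of Theorem 4

From now on, implicit constants may depend on the flux.

**Upper bound.** Let $J\subset I$, $|\eta|=1$, $c\in\mathbb R$ and $g=\eta\cdot A-c\xi$. By (2), there is $\xi_0\in J$ with
$$|g'(\xi_0)|\ge\delta:=(|J|/2C_0)^{1/\theta}.$$
Take an interval $J'\subset J$ of length $\ell$ containing $\xi_0$. Let $P$ be the Taylor polynomial of $g$ at $\xi_0$ of degree $n$. Let $M$ bound the $C^{0,\alpha}$ seminorm of $A^{(n)}$ on $J$.

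On $J'$ we have $|g-P|\le M\ell^{1+\gamma}$. Equivalence of norms on polynomials modulo constants gives $\operatorname{osc}_{J'}P\ge c_n\ell\delta$. Therefore
$$\operatorname{osc}_Jg\ge c_n\ell\delta-2M\ell^{1+\gamma}.$$
Choose $\ell=\min\{|J|,(c_n\delta/4M)^{1/\gamma}\}$. Nonzero integer vectors have length at least $1$, so
$$\Lambda(J)\gtrsim\delta\,\min\{|J|,(\delta/M)^{1/\gamma}\}.\tag{7}$$

It follows that $\tau(J)\lesssim|J|^{-\kappa}$ for all $J\subset I$. Theorem 3, with $R=2h$ and $\Theta=Ch^{-\kappa}$, shows that $\|u-\bar u\|_\infty$ passes from $2h$ to $h$ within time $Ch^{-\kappa}$. Summing over $h=2^{-j}|I|$ proves the upper bound.

**Optimality.** Let $d=1$ and $I=[0,1]$. For $\theta=1$, take $A=\xi^2/2$. Then $\tau(J)=8/|J|$, and Lemma 10 applies.

For $\theta<1$, put $m=1/\theta$, and fix $1<q<m$ and $0<\sigma<m-1$. Define $\phi$ by
$$\phi(0)=0,\qquad\phi'(y)=\operatorname{sgn}(\cos2\pi y)\,|\sin4\pi y|^{q-1}.$$
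The function $\phi$ is $C^1$, odd and $1$-periodic. Both $\phi$ and $\phi'$ vanish at the integers. On each quarter period, $|\phi(y)-\phi(y')|\gtrsim|y-y'|^q$. Hence, uniformly in $c$,
$$|\{y\in[0,1]:|\phi(y)-c|\le\delta\}|\lesssim\delta^{1/q}.$$

For $h=2^{-j}$, $j\ge1$, let $n_h=\lceil h^{-\sigma}\rceil$. Define $A'(0)=0$ and
$$A'(\xi)=h^m\phi(n_h\xi/h)\qquad\text{on }[h,2h].$$
On this interval $|A''|\lesssim h^{m-1-\sigma}$, which tends to $0$ with $h$. So $A\in C^2([0,1])$. Condition (2) holds, because
$$|\{|A'-c|\le\delta\}|\lesssim\sum_hh\min\{1,(\delta/h^m)^{1/q}\}\lesssim\delta^{1/m}.$$
For the last inequality, split the sum at $h=\delta^{1/m}$ and use $m>q$.

Since $\phi$ has mean zero, $\operatorname{osc}_{[h,2h]}A\lesssim h^{m+1+\sigma}$. Thus $\tau([h,2h])\gtrsim h^{-m-\sigma}$. By Lemma 10, for every large $t$ some solution with values in $I$ satisfies
$$\|u(t)-\bar u\|_1\gtrsim t^{-1/(m+\sigma)}.$$
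As $\sigma\uparrow m-1$, this exponent tends to $1/(2m-1)=\theta/(2-\theta)$. ∎

**Unbounded data.** The hypotheses of [GS] are: $A\in C^2(\mathbb R)$, $|A''(\xi)|\lesssim1+|\xi|^\mu$, condition (2) on $\mathbb R$, and $u_0\in L^{2+\mu}$. The solution is defined by extending the semigroup to $L^1$. Under these same hypotheses,
$$\|u(t)-\bar u\|_1=O\big(t^{-\theta/(2-\theta)}\big).$$

To see this, let $t$ be large and truncate $u_0$ at $\pm\Xi$, where $\Xi=t^{1/(1+\mu)}$. By contraction, this changes $u(t)-\bar u$ by $O(\Xi^{-1-\mu})=O(1/t)$ in $L^1$. The truncated mean is bounded by $\|u_0\|_1$.

The proof of Theorem 1 uses only intervals $J$ at distance at most $|J|$ from the mean. For these, (7) holds with $\gamma=1$ and $M=C(1+|J|^\mu)$. If also $J\subset[-\Xi,\Xi]$, this gives $\tau(J)\lesssim|J|^{-\kappa}+\Xi^\mu$, where $\kappa=2/\theta-1\ge1$.

So the truncated solution is within $r$ of its mean in $L^1$ after time $C(r^{-\kappa}+\Xi^\mu\log(\Xi/r))$. For $r=C't^{-1/\kappa}$, with $C'$ and $t$ large, this time is at most $t$.

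## 7. Exact rates

**Proof of Theorem 5.** Put
$$n_r(\eta)=\sum_{j=1}^m|\eta\cdot A^{(j+1)}(\bar u)|\,r^j .$$
The spanning hypothesis gives $n_r(\eta)\gtrsim r^m|\eta|$ for $r\le1$. Also
$$s\lambda(r)\le\lambda(sr)\le s^m\lambda(r)\qquad(s\ge1).\tag{8}$$
So $\lambda$ is an increasing bijection of $(0,\infty)$, and $\varrho$ is well defined. Moreover $\varrho(t/s)\le s\varrho(t)$ for $s\ge1$.

We claim that there is $r_0\in(0,R]$ such that, for $r\le r_0$ and $J\subset J_r$,
$$\tau(J_r)\gtrsim\frac1{\lambda(r)},\qquad\tau(J)\lesssim\frac1{\lambda(r)}\Big(\frac r{|J|}\Big)^m .\tag{9}$$

For $\eta\ne0$, define on $[-1,1]$
$$g(y)=\frac{\eta\cdot\big(A(\bar u+ry)-A(\bar u)-ryA'(\bar u)\big)}{r\,n_r(\eta)} .$$
Then $g(0)=g'(0)=0$ and $\sum_{j=2}^{m+1}|g^{(j)}(0)|=1$. Furthermore $\operatorname{osc}g^{(m+1)}\le\varepsilon(r)$, where $\varepsilon(r)\to0$ uniformly in $\eta$. In particular $|g|\lesssim1$, so
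$$N_{J_r}(\eta)\lesssim r\,n_r(\eta).$$

Let $y_0\in[-1,1]$. Expanding the derivatives of $g$ about $y_0$ and evaluating at $0$ gives
$$1\lesssim\sum_{j=2}^{m+1}|g^{(j)}(y_0)|+\varepsilon(r).$$
For small $r$, the sum is therefore bounded below.

Now take $[y_0,y_0+\ell]\subset[-1,1]$. On this interval, $g$ differs from its Taylor polynomial of degree $m+1$ at $y_0$ by at most $\varepsilon(r)\ell^{m+1}$. By equivalence of norms, the uniform distance of that polynomial from the affine functions is
$$\gtrsim\sum_{j=2}^{m+1}|g^{(j)}(y_0)|\,\ell^j\gtrsim\ell^{m+1}.$$
Thus, for small $r$,
$$N_J(\eta)\gtrsim(|J|/r)^{m+1}\,r\,n_r(\eta).$$
Minimizing both bounds over nonzero integer vectors proves (9).

Apply Theorem 3 with $h=r_0$ and $\kappa=m$. After a time independent of $u_0$, we have $\|u-\bar u\|_\infty\le r_0$. Next apply it repeatedly, with $h=2^{-j}r_0$, $R=2h$ and $\Theta=C/\lambda(h)$. By (8), the successive times are dominated by a geometric series, so
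$$D_\infty(C/\lambda(r))\le r\qquad(r\le r_0).$$
Hence $D_\infty(t)\le\varrho(t/C)\le C\varrho(t)$ for large $t$.

Conversely, (9) and Lemma 10 give $D_1(c/\lambda(r))\ge r/2$ for some $c\in(0,1)$. Hence $D_1(t)\ge\frac12\varrho(t/c)\ge\frac c2\varrho(t)$. Finally, $D_1\le D_p\le D_\infty$. ∎

**Proof of Corollary 6(a).** The upper bound follows from $\lambda(r)\gtrsim r^m$.

For the lower bound, note that $m\ge d$. Choose an orthonormal basis $(e_i)$ with $A^{(j+1)}(\bar u)\in\operatorname{span}(e_1,\dots,e_j)$ for $j\le d$. The box
$$\{\eta:\ |\eta\cdot e_i|\le r^{(d+1)/2-i},\ 1\le i\le d\}$$
has volume $2^d$. By Minkowski's theorem it contains a nonzero integer vector $k$. For $r\le1$, this vector satisfies $n_r(k)\lesssim r^{(d+1)/2}$. So $\lambda(r)\lesssim r^{(d+1)/2}$, and $\varrho(t)\gtrsim t^{-2/(d+1)}$. ∎

**Proof of (b).** We use quantitative non-divergence of lattices, in a way similar to [BBG]. A function $f$ is *$(C,\alpha)$-good* on an interval if, for every open subinterval $U$ and every $\varepsilon>0$,
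$$|\{\xi\in U:|f(\xi)|<\varepsilon\}|\le C\big(\varepsilon/\sup\nolimits_U|f|\big)^\alpha|U| .$$
Give $\mathbb R^d$ and its exterior powers the maximum norm in the standard basis. We need two results of Kleinbock and Margulis.

- [KM, Proposition 3.4 and Lemma 3.1]. Given a finite-dimensional space of real analytic functions and a point, there are $C,\alpha>0$ and a neighbourhood of the point on which all functions in the space are $(C,\alpha)$-good. So are maxima of their absolute values.

- [KM, Theorem 5.2]. Let $U$ be a bounded open interval, $\tilde U$ its concentric dilate by $3^d$, $\Psi:\tilde U\to GL_d(\mathbb R)$ continuous, and $0<\rho\le1/d$. For each nonzero primitive subgroup of $\mathbb Z^d$, with basis $k_1,\dots,k_l$, suppose that $\|\Psi k_1\wedge\dots\wedge\Psi k_l\|$ is $(C,\alpha)$-good on $\tilde U$ and has supremum at least $\rho$ on $U$. Then, for $0<\varepsilon\le\rho$,
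$$\Big|\Big\{\xi\in U:\min_{k\in\mathbb Z^d\setminus\{0\}}\|\Psi(\xi)k\|<\varepsilon\Big\}\Big|\le C_d\,C\,(\varepsilon/\rho)^\alpha|U| .$$

The components of $A''$ are analytic and linearly independent, so their Wronskian vanishes only on a discrete set. It suffices to work on a small interval $U$ around a point outside this set, with $\tilde U$ also avoiding it. There Theorem 5 applies with $m=d$.

For $0<r\le1$, let $\Psi_r(\xi)$ be the matrix with rows
$$r^{\,j-(d+1)/2}A^{(j+1)}(\xi),\qquad1\le j\le d .$$
Every coordinate of $\Psi_rk_1\wedge\dots\wedge\Psi_rk_l$ is a linear combination of minors of $\Psi_1$. So the goodness hypothesis holds for small $U$, with $C$ and $\alpha$ independent of $r$.

The coordinate with indices $1,\dots,l$ equals
$$r^{-l(d-l)/2}\,\operatorname{Wr}(k_1\cdot A'',\dots,k_l\cdot A''),$$
where $\operatorname{Wr}$ is the Wronskian. The prefactor is at least $1$. The Wronskian depends linearly on $k_1\wedge\dots\wedge k_l$, and it does not vanish identically on $U$ for any linearly independent real vectors $k_i$.

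The unit decomposable $l$-vectors form a compact set. Hence the supremum of $|\operatorname{Wr}|$ on $U$ is at least $\rho\,\|k_1\wedge\dots\wedge k_l\|$ for some fixed $\rho\in(0,1/d]$. For independent integer vectors this is at least $\rho$. So the second hypothesis also holds, uniformly in $r$.

Apply the measure estimate with $r=2^{-i}$ and $\varepsilon=i^{-2/\alpha}$. The Borel–Cantelli lemma and the monotonicity of $\lambda$ show that, for almost every $\bar u\in U$,
$$\lambda(r)\gtrsim r^{(d+1)/2}|\log r|^{-2/\alpha}\qquad\text{for all small }r .$$
By (a), $|\log\varrho(t)|\lesssim\log t$. Hence $\varrho(t)\lesssim t^{-2/(d+1)}(\log t)^{C}$. Theorem 5 and part (a) complete the proof. ∎

**Proof of (c).** Here $m=d$ and
$$k\cdot A''(\xi)=\sum_{j=1}^djk_j\xi^{j-1}.$$
If $\bar u$ is rational, some integer vector $k\neq0$ makes this polynomial a multiple of $(\xi-\bar u)^{d-1}$. Then $\lambda(r)\asymp r^d$ for small $r$, so $\varrho(t)\asymp t^{-1/d}$.

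For $d=2$,
$$n_r(k)=|k_1+2k_2\bar u|\,r+2|k_2|\,r^2 .$$
If $\bar u$ is badly approximable and $k_2\ne0$, then $|k_2|\,|k_1+2k_2\bar u|\gtrsim1$. The arithmetic–geometric mean inequality gives $n_r(k)\gtrsim r^{3/2}$. If $k_2=0$, then $n_r(k)\ge r$. Together with (a), this gives $D_p(t)\asymp t^{-2/3}$. ∎

## References

[BBG] V. Beresnevich, V. Bernik, F. Götze, The distribution of close conjugate algebraic numbers, *Compos. Math.* 146 (2010).

[BGJ] C. Bourdarias, M. Gisclon, S. Junca, Fractional BV spaces and first applications to scalar conservation laws, arXiv:1302.1650.

[Ca] J. W. S. Cassels, *An Introduction to the Geometry of Numbers*, Springer, 1959.

[CF] G.-Q. Chen, H. Frid, Decay of entropy solutions of nonlinear conservation laws, *Arch. Ration. Mech. Anal.* 146 (1999).

[CP] G.-Q. Chen, B. Perthame, Large-time behavior of periodic entropy solutions to anisotropic degenerate parabolic-hyperbolic equations, *Proc. Amer. Math. Soc.* 137 (2009).

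[Da] C. M. Dafermos, Long time behavior of periodic solutions to scalar conservation laws in several space dimensions, *SIAM J. Math. Anal.* 45 (2013).

[DV] A. Debussche, J. Vovelle, Long-time behavior in scalar conservation laws, arXiv:0812.3537.

[EE] B. Engquist, W. E, Large time behavior and homogenization of solutions of two-dimensional conservation laws, *Comm. Pure Appl. Math.* 46 (1993).

[GS] B. Gess, P. E. Souganidis, Long-time behavior, invariant measures and regularizing effects for stochastic scalar conservation laws, *Comm. Pure Appl. Math.* 70 (2017); arXiv:1411.3939.

[KM] D. Y. Kleinbock, G. A. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, *Ann. of Math.* 148 (1998); arXiv:math/9810036.

[Kr] S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Mat. Sb.* 81 (1970).

[La] P. D. Lax, Hyperbolic systems of conservation laws II, *Comm. Pure Appl. Math.* 10 (1957).

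[Le] M. Ledoux, Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space, *Bull. Sci. Math.* 118 (1994).

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, *J. Amer. Math. Soc.* 7 (1994).

[Ma] E. Marconi, Regularity estimates for scalar conservation laws in one space dimension, arXiv:1708.07687.

[P1] E. Yu. Panov, On decay of periodic entropy solutions to a scalar conservation law, *Ann. Inst. H. Poincaré C* 30 (2013), 997–1007.

[P2] E. Yu. Panov, On a condition of strong precompactness and the decay of periodic entropy solutions to scalar conservation laws, *Netw. Heterog. Media* 11 (2016); arXiv:1504.00835.

[Si] L. Silvestre, Oscillation properties of scalar conservation laws, *Comm. Pure Appl. Math.* 72 (2019); arXiv:1708.03401.
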